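\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\epsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\CL}{C_{Lip}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{plain}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hard Sard by Induction: A Short Proof of the Quantitative Implicit
Function Theorem for Lipschitz Maps}
\author{Claude}
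\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the quantitative implicit function
theorem of Azzam and Schul. The theorem concerns a Lipschitz map from
$[0,1]^{n+m}$ to a metric space whose image has bounded $n$-dimensional measure
and whose $(n,m)$-content is bounded below. After a global bi-Lipschitz change of
variables, and on a set of definite measure, such a map depends only on the first
$n$ coordinates and is bi-Lipschitz in them.

The main step is to show that a Lipschitz map from a cube in $\bR^N$ to $\bR^N$
with positive average Jacobian coincides with a bi-Lipschitz homeomorphism of
$\bR^N$ on a set of definite measure. We prove this by induction on a single
bounded potential. The induction replaces both the bi-Lipschitz decomposition
theorem and the bi-Lipschitz extension theorem used in the earlier proofs.
\end{abstract}

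\tableofcontents

\section{Introduction}

The notation $a\lesssim b$, or $a=O(b)$, stands for $a\le Cb$. We say in each
section what $C$ may depend on. Throughout, $n\ge1$ and $m\ge0$ are integers,
$N=n+m$, $Q_0=[0,1]^N$, and $\bX$ is an arbitrary metric space. We use
$\cH^n_\infty$ and $\cH^n$ for spherical Hausdorff content and measure (their
normalization only affects constants), and $|E|$ for Lebesgue measure. A map is
\emph{$C$-bi-Lipschitz} if it multiplies each distance by a factor in $[1/C,C]$.

\subsection{Motivation}

By the implicit function theorem, a $C^1$ map $\bR^n\times\bR^m\to\bR^n$ of full
rank is locally the projection $(x,y)\mapsto x$ in suitable coordinates. For a
Lipschitz map one can only hope for such a description on a subset. The question
is then when the size of the subset and the distortion of the coordinates can be
bounded uniformly. A large image is not enough, as is shown by Kaufman's map of a
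cube onto a square with rank at most one everywhere \cite{Kau}.

Azzam and Schul \cite{AS12} found the right hypothesis, and their theorem allows
any metric space as the target. Their proof combines a Carleson estimate for
metric $\beta$-numbers, the Jones--Schul decomposition into bi-Lipschitz pieces,
an extension theorem for Reifenberg flat functions, a stopping and restarting
construction, and a degree argument. Our purpose is to give a direct proof, which
takes nothing from the literature beyond the textbook facts listed in
Section~\ref{ss:notation}.

\subsection{Statements of main results}

The \emph{$(n,m)$-Hausdorff content} of a map $f:Q_0\to\bX$ is
\[
\cH^{n,m}_\infty(f,Q_0)=\inf\sum_i\cH^n_\infty(f(Q_i))\side(Q_i)^m ,
\]
where $\{Q_i\}$ runs over the families of disjoint open cubes that partition
$Q_0$ up to a null set. Points of $\bR^N$ are written as
$(x,y)\in\bR^n\times\bR^m$.

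\begin{thmI}[Azzam--Schul]
For each $\delta>0$ there are $\CL>1$ and $\eta>0$, depending only on $n$, $m$
and $\delta$, with the following property. Let $f:Q_0\to\bX$ be $1$-Lipschitz,
with
\[
\cH^n(f(Q_0))\le1\qquad\text{and}\qquad\cH^{n,m}_\infty(f,Q_0)\ge\delta .
\]
Then there are a compact set $E\subseteq Q_0$ and a homeomorphism
$g:\bR^N\to\bR^N$ such that, with $F=f\circ g^{-1}$,
\begin{enumerate}[(i)]
\item $|E|\ge\eta$;
\item $g$ is $\CL$-bi-Lipschitz;
\item for all $(x,y)$ and $(x',y')$ in $g(E)$,
\[
\CL^{-1}|x-x'|\le\dist\big(F(x,y),F(x',y')\big)\le\CL|x-x'| .
\]
\end{enumerate}
\end{thmI}

Item (iii) contains conclusions (iii) and (iv) of \cite[Theorem I]{AS12}: inside
$g(E)$, each fiber of $F$ lies in a plane $\{x\}\times\bR^m$, and $F$ is
$\CL$-bi-Lipschitz on each plane $\bR^n\times\{y\}$. It also says that $F$ does
not depend on $y$ there, and that $(x,y)\mapsto(F(x,y),y)$ is bi-Lipschitz. Thus
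Theorem~I includes the stronger formulation given in \cite{DSc}.

The proof rests on the following Euclidean statement.

\begin{thmII}
For $N\ge1$ and $0<\gamma\le1$ there is $C=C(N,\gamma)$ with the following
property. Let $Q\subseteq\bR^N$ be a cube, and let $u:Q\to\bR^N$ have
$1$-Lipschitz components and satisfy
\[
\int_Q\det Du\ge\gamma|Q| .
\]
Then there is a $C$-bi-Lipschitz homeomorphism $g$ of $\bR^N$ such that
\[
|\{x\in Q:g(x)=u(x)\}|\ge|Q|/C .
\]
\end{thmII}

Theorem~II is proved by induction on the potential
$\avg{\det Du}_R+\lambda|\avg{Du}_R|^2$, where $\avg{\cdot}_R$ is the average
over a dyadic cube $R$ and $\lambda$ is small. The first term is a martingale. It
keeps the linear approximations of $u$ invertible and positively oriented. The
second term grows on average whenever $u$ leaves its current linear
approximation. Since the potential is bounded, the induction ends after a bounded
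number of steps.

To deduce Theorem~I, we find a Lipschitz map $\pi:\bX\to\bR^n$ and a linear map
$L:\bR^N\to\bR^m$ such that Theorem~II applies to $u=(\pi\circ f,L)$ on a cube of
definite size. The resulting $g$ is already the required change of variables, and
it only remains to choose $E$.

\begin{remark}
Theorem~II produces one piece, which is all that Theorem~I needs. We do not
reprove the decomposition into finitely many pieces in \cite[Theorem II]{AS12},
or the extension theorem \cite[Theorem III]{AS12}.
\end{remark}

\subsection{Other implicit function and extension theorems}

Large bi-Lipschitz pieces of Lipschitz maps were first found by David \cite{Dav}
and Jones \cite{Jon}, and for metric targets by Schul \cite{Sch}. That the pieces
can be chosen to extend globally is \cite[Theorem II]{AS12}, of which our
Theorem~II is a one-piece variant. David and Schul \cite{DSc} upgraded Theorem~I
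to a decomposition of the whole cube, using theorems from \cite{AS12,AS14}.
Haj\l asz and Zimmerman \cite{HZ}, and recently Esmayli, Goldstein and Haj\l asz
\cite{EGH}, gave simpler proofs of qualitative versions, which do not have the
uniform bounds $\eta$ and $\CL$.

Several of the ideas below are borrowed. Straightening $\pi\circ f$ in place of
$f$ is the approach of \cite{HZ}. The greedy choice of directions in
Section~\ref{ss:back} and the Cauchy--Schwarz argument in Section~\ref{ss:fibers}
are adapted from \cite[Section 6]{AS12}. Lemma~\ref{l:metric} is a weak form of
the quantitative version \cite{AS14} of Kirchheim's theorem \cite{Kir}. Our proof
of it tests $f$ against real $1$-Lipschitz functions, as in \cite{Amb,AK}.
Lemma~\ref{l:jac} is the classical weak continuity of the Jacobian, and versions
of Lemma~\ref{l:linear} appear in \cite{AS12,DRS}. Stopping when $u$ leaves an
affine map is the usual corona idea \cite{DSe}, which is applied to bi-Lipschitz
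maps in \cite{AS12,DRS}. Induction on a bounded quantity is in the spirit of
David's argument \cite{Dav} and of the extrapolation of Carleson measures
\cite{LM}. What we believe to be new is the potential above, and the induction
that produces the piece and its global extension together.

\subsection{Organization of paper}

Section~\ref{s:prelim} fixes notation and states three elementary lemmas.
Theorem~II is proved in Section~\ref{s:II} and Theorem~I in Section~\ref{s:I}.
The Appendix proves the third lemma, on localizing linear maps.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Basic notation}\label{ss:notation}

From now on cubes are closed and have sides parallel to the axes. The cube $cQ$
is concentric with $Q$ and has side $c\side(Q)$. Note that $T\subseteq Q$ implies
$cT\subseteq cQ$ when $c\ge1$. Halving the sides of $Q$ $j$ times gives a family
$\Delta_j(Q)$ of $2^{jN}$ cubes. The members of these families, for $j\ge0$, are
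the \emph{dyadic subcubes} of $Q$. We write $\avg{w}_Q$ for the average of $w$
over $Q$, $|x|_\infty$ for the maximum norm of a vector, and $|A|$ for the
Hilbert--Schmidt norm of a matrix. The group $GL^+$ of real $N\times N$ matrices
with positive determinant is connected.

We use the theorems of Rademacher, Stokes and Fubini, and the following facts.
\begin{enumerate}[(a)]
\item (McShane) A real Lipschitz function on a subset of a metric space extends
to the whole space with the same constant.
\item (Vitali) A finite family of cubes has a disjoint subfamily whose triples
cover the union of the family.
\item (Contraction principle) If $w:\bR^N\to\bR^N$ is $\frac12$-Lipschitz, then
$\id+w$ is a $2$-bi-Lipschitz homeomorphism of $\bR^N$.
\end{enumerate}

A homeomorphism of $\bR^N$ is \emph{supported in} a cube $P$ if it is the
identity outside $P$. It then maps $P$ onto itself. If finitely many
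$C$-bi-Lipschitz homeomorphisms are supported in disjoint cubes, then their
composition is again $C$-bi-Lipschitz, because it and its inverse are locally
$C$-Lipschitz on $\bR^N$.

\subsection{Averages of derivatives}

\begin{lemma}\label{l:avg}
For each $\ve>0$ there is $j=j(N,\ve)\ge1$ such that, for every $1$-Lipschitz
function $w:Q\to\bR$ on a cube and all $p,q\in Q$, the number $w(q)-w(p)$ lies
within $\ve\side(Q)$ of the convex hull of the numbers
\[
\avg{\nabla w}_T\cdot(q-p),\qquad T\in\Delta_j(Q).
\]
\end{lemma}

\begin{proof}
We may take $Q=[0,1]^N$. For $0<t<1$ and $p\in Q$, let $Q_p$ be the cube
$(1-t)p+tQ\subseteq Q$, and set $w_t(p)=\avg{w}_{Q_p}$. Then
\[
|w_t-w|\le t\sqrt N,\qquad \nabla w_t(p)=(1-t)\avg{\nabla w}_{Q_p}.
\]
The cubes of $\Delta_j(Q)$ contained in $Q_p$ fill all but a fraction
$2N2^{-j}/t$ of it. Hence $\nabla w_t$ is everywhere within $r=t+4N2^{-j}/t$ of
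the convex hull of the vectors $\avg{\nabla w}_T$. Integrating along $[p,q]$
gives the claim with error $(2t+r)\sqrt N$. Now choose $t$ small and then $j$
large.
\end{proof}

\begin{lemma}\label{l:jac}
Suppose that $u:Q\to\bR^N$ and the linear map $A:\bR^N\to\bR^N$ have
$1$-Lipschitz components, and let $v=u-A$. Then
\[
|\avg{\det Du}_Q-\det A|\le2N^2\,\frac{\diam v(Q)}{\side(Q)} .
\]
\end{lemma}

\begin{proof}
After extending and mollifying the components, we may assume that $u$ is smooth.
After subtracting a constant, we may assume that $|v|\le\diam v(Q)$ on $Q$. If
$a_1,\dots,a_N$ are the components of $A$, then
\[
du_1\wedge\dots\wedge du_N-da_1\wedge\dots\wedge da_N
=\sum_{i=1}^N da_1\wedge\dots\wedge da_{i-1}\wedge dv_i\wedge
du_{i+1}\wedge\dots\wedge du_N .
\]
The $i$th term is $\pm d(v_i\omega_i)$, where $\omega_i$ is the wedge product of
the other factors, a closed form of norm at most $1$. By Stokes' theorem, its
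integral over $Q$ is at most $2N\side(Q)^{N-1}\diam v(Q)$ in absolute value.
\end{proof}

\subsection{Localizing linear maps}

The next lemma is proved in the Appendix.

\begin{lemma}\label{l:linear}
For each compact set $\mathcal B\subseteq GL^+$ there is $\Lambda\ge1$ with the
following property. Given $B\in\mathcal B$ and a cube $P$ with center $z$, there
is a $\Lambda$-bi-Lipschitz homeomorphism $\psi$ of $\bR^N$, supported in
$\Lambda P$, such that $\psi(x)=z+B(x-z)$ for $x\in P$.
\end{lemma}

\section{Proof of Theorem II}\label{s:II}

In this section implied constants depend only on $N$ and $\gamma$.

\subsection{The potential and the induction}

Let $\lambda=\gamma/(2N)$. For a dyadic subcube $R$ of $Q$ put
\[
A_R=\avg{Du}_R,\qquad\Phi(R)=\avg{\det Du}_R+\lambda|A_R|^2 .
\]
The rows of $Du$ have length at most $1$, so $|\det Du|\le1$ and $|Du|^2\le N$.
Therefore $\Phi\le2$, $\Phi(Q)\ge\gamma$, and
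\begin{equation}\label{e:jac}
\Phi(R)\ge\gamma\quad\Longrightarrow\quad\avg{\det Du}_R\ge\gamma/2 .
\end{equation}
Let $\cK$ be the set of matrices $A$ with $|A|\le\sqrt N$ and
$\det A\ge\gamma/4$. It is a compact subset of $GL^+$, so $|A^{-1}|\lesssim1$ for
$A\in\cK$.

\begin{definition}
Let $C\ge1$. A dyadic subcube $R$ of $Q$ is \emph{$C$-tame} if there are
$B\in\cK$, $b\in\bR^N$, and a $C$-bi-Lipschitz homeomorphism $h$ of $\bR^N$
supported in $CR$, such that
\[
|\{x\in R:u(x)=Bh(x)+b\}|\ge|R|/C .
\]
\end{definition}

\begin{proposition}\label{p:step}
There is $\tau=\tau(N,\gamma)>0$, and for each $C\ge1$ there is
$C'=C'(N,\gamma,C)$, such that the following holds. If $\Phi(R)\ge\gamma$, and
every dyadic subcube $T$ of $R$ with $\Phi(T)\ge\Phi(R)+\tau$ is $C$-tame, then
$R$ is $C'$-tame.
\end{proposition}

\begin{proof}[Proof of Theorem II]
Set $C_0=1$ and $C_{k+1}=C'(N,\gamma,C_k)$. We claim that every $R$ with
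$\Phi(R)\ge\gamma$ and $\Phi(R)>2-k\tau$ is $C_k$-tame. For $k=0$ there is no
such cube, and Proposition~\ref{p:step} is the passage from $k$ to $k+1$. For
$k=\lceil2/\tau\rceil$ the claim applies to $Q$, and we take $g=Bh+b$.
\end{proof}

The rest of the section proves Proposition~\ref{p:step}. By rescaling we assume
that $\side(R)=1$, and we write
\[
A=A_R,\qquad v(x)=u(x)-Ax .
\]
Let $\ve\in(0,\frac12)$ be small. It will be restricted twice, each time in terms
of $N$ and $\gamma$ only. Let $j=j\big(N,\ve/(4\sqrt N)\big)$ be given by
Lemma~\ref{l:avg}, and define $\tau<\frac12$ by
\[
10\tau=\lambda\,2^{-jN}\Big(\frac{\ve}{2N}\Big)^2 .
\]

\subsection{Stopping cubes}

The \emph{stopping cubes} are the maximal dyadic subcubes $S$ of $R$ with
\begin{equation}\label{e:stop}
\diam v(S)>\ve\side(S).
\end{equation}
Let $Z$ be the set of points of $R$ that lie in no stopping cube. Let
$\mathcal T$ be the union of the families $\Delta_j(S)$ over all stopping cubes
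$S$. Call $T\in\mathcal T$ \emph{rich} if $\Phi(T)\ge\Phi(R)+\tau$. By
hypothesis, rich cubes are $C$-tame.

\begin{lemma}\label{l:rich}
Either $|Z|\ge\tau$, or the rich cubes have total volume at least $\tau$.
\end{lemma}

\begin{proof}
On a stopping cube $S$, some component $v_i$ oscillates by more than
$\ve\side(S)/\sqrt N$. Lemma~\ref{l:avg}, applied to the $1$-Lipschitz function
$v_i/2$, gives a cube $T\in\Delta_j(S)$ with
\begin{equation}\label{e:jump}
|A_T-A|\ge|\avg{\nabla v_i}_T|\ge\frac{\ve}{2N}.
\end{equation}
The set $Z$ and the cubes of $\mathcal T$ partition $R$ up to a null set. Let
$\bar A$ and $\bar J$ be the functions obtained from $Du$ and $\det Du$ by
averaging over each $T\in\mathcal T$ and making no change on $Z$. Then
$\int_R\bar A=A$ and $\int_R\bar J=\avg{\det Du}_R$. So, by \eqref{e:jump},
\[
\int_R\big(\bar J+\lambda|\bar A|^2-\Phi(R)\big)
=\lambda\int_R|\bar A-A|^2\ge10\tau(1-|Z|).
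\]
The integrand on the left is at most $2$. On $T\in\mathcal T$ it equals
$\Phi(T)-\Phi(R)$, so it is less than $\tau$ outside $Z$ and the rich cubes. If
both alternatives failed, we would get $10\tau(1-\tau)\le\tau+4\tau$, which is
false since $\tau<\frac12$.
\end{proof}

If $R$ is itself a stopping cube, then $Z$ is empty and there is a rich cube
$T\in\Delta_j(R)$. Since $T$ is $C$-tame, $R$ is $2^{jN}C$-tame, and we are done.
So we assume from now on that $\diam v(R)\le\ve$. By Lemma~\ref{l:jac} and
\eqref{e:jac}, we have $\det A\ge\gamma/2-2N^2\ve$. Our first restriction is
$\ve\le\gamma/(8N^2)$, which gives
\[
A\in\cK .
\]

\begin{lemma}\label{l:lip}
Let $x,x'\in R$ be distinct. Suppose that each of them lies either in $Z$ or in a
stopping cube of side less than $|x-x'|_\infty$. Then
$|v(x)-v(x')|\le4\ve|x-x'|$.
\end{lemma}

\begin{proof}
Let $s$ be the least power of $2$ greater than $|x-x'|_\infty$, or $s=1$ if
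$|x-x'|_\infty=1$. Choose dyadic subcubes $P\ni x$ and $P'\ni x'$ of $R$ with
side $s$, each of which meets $Z$ or strictly contains a stopping cube. Neither
of them satisfies \eqref{e:stop}, and they intersect by the choice of $s$. Hence
$|v(x)-v(x')|\le2\ve s\le4\ve|x-x'|$.
\end{proof}

\subsection{Sewing the maps together}

Let $\Lambda$ be given by Lemma~\ref{l:linear} for the compact set
$\{B_1^{-1}B_2:B_1,B_2\in\cK\}$, and put
\[
M=1+2\max\{2^j,\ \sqrt N\Lambda C/\ve\}.
\]

\begin{lemma}\label{l:sew}
There are a set $E\subseteq R$ with $|E|\ge\tau/(2C(3M)^N)$ and an
$M$-bi-Lipschitz homeomorphism $H$ of $\bR^N$, supported in $MR$, such that the
map $V=u-AH$ satisfies
\begin{equation}\label{e:V}
|V(x)-V(x')|\le(8+2\sqrt N)\,\ve\,|H(x)-H(x')|,\qquad x,x'\in E .
\end{equation}
\end{lemma}

\begin{proof}
If $|Z|\ge\tau$, take $E=Z$ and $H=\id$, and apply Lemma~\ref{l:lip}.

Otherwise, by Lemma~\ref{l:rich}, some finite family of rich cubes has total
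volume at least $\tau/2$. Apply Vitali's lemma to their $M$-fold dilates. This
gives rich cubes $T_1,\dots,T_r$, with centers $z_i$ and sides $\ell_i$, such
that the cubes $MT_i$ are disjoint and $\sum|T_i|\ge\tau/(2(3M)^N)$.

Since $T_i$ is $C$-tame, we have $u=B_ih_i+b_i$ on a set $E_i\subseteq T_i$ with
$|E_i|\ge|T_i|/C$. Here $B_i\in\cK$, and $h_i$ is $C$-bi-Lipschitz and supported
in $CT_i$. Lemma~\ref{l:linear} gives a $\Lambda$-bi-Lipschitz homeomorphism
$\psi_i$, supported in $\Lambda CT_i$, with
\[
\psi_i(x)=z_i+A^{-1}B_i(x-z_i),\qquad x\in CT_i .
\]
The maps $\psi_i\circ h_i$ are $\Lambda C$-bi-Lipschitz, and they are supported
in the disjoint cubes $\Lambda CT_i\subseteq MT_i\subseteq MR$. Let $H$ be their
composition, and let $E=\bigcup E_i$. It remains to check \eqref{e:V}.

For $x\in E_i$ we have $h_i(x)\in CT_i$, and so
\[
AH(x)=B_ih_i(x)+(A-B_i)z_i=u(x)-b_i+(A-B_i)z_i .
\]
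Thus $V$ is constant on each $E_i$.

Now let $x\in E_i$ and $x'\in E_k$ with $i\ne k$. Since $MT_i$ and $MT_k$ are
disjoint,
\[
|x-x'|_\infty>\tfrac12(M-1)(\ell_i+\ell_k)
=\max\{2^j,\ \sqrt N\Lambda C/\ve\}\,(\ell_i+\ell_k).
\]
The stopping cubes containing $T_i$ and $T_k$ have sides $2^j\ell_i$ and
$2^j\ell_k$, so Lemma~\ref{l:lip} applies to $x$ and $x'$. Moreover, $H$
preserves $\Lambda CT_i$ and $\Lambda CT_k$, so
\[
|H(x)-x|+|H(x')-x'|\le\sqrt N\Lambda C(\ell_i+\ell_k)\le\ve|x-x'| .
\]
In particular $|x-x'|\le2|H(x)-H(x')|$. Since $V=v+A(\id-H)$, we also get
$|V(x)-V(x')|\le(4+\sqrt N)\ve|x-x'|$. These two estimates give \eqref{e:V}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:step}]
Fix $x_0\in E$ and let $b=V(x_0)$. Define a map $w$ on $H(E)\subseteq MR$ and on
the complement of $3MR$ by
\[
w(H(x))=A^{-1}(V(x)-b)\quad\text{for }x\in E,
\qquad w=0\quad\text{outside }3MR .
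\]
By \eqref{e:V}, $w$ is $O(\ve)$-Lipschitz on $H(E)$. It vanishes at $H(x_0)$, so
$|w|\lesssim\ve M$ on $H(E)$. The distance from $MR$ to the complement of $3MR$
is $M$, so $w$ is $O(\ve)$-Lipschitz on its whole domain. By McShane's theorem,
applied to each component, it extends to an $O(\ve)$-Lipschitz map on $\bR^N$.

The implied constant does not depend on $C$ or $M$. Our second restriction is
that $\ve$ be small enough to make $w$ $\frac12$-Lipschitz. Then
$h=(\id+w)\circ H$ is a $2M$-bi-Lipschitz homeomorphism supported in $3MR$, and
\[
Ah+b=AH+V=u\qquad\text{on }E .
\]
Hence $R$ is $C'$-tame with $C'=2C(3M)^N/\tau$. This constant is larger than
$2^{jN}C$, so it also covers the case where $R$ is a stopping cube.
\end{proof}

\section{Proof of Theorem I}\label{s:I}

Theorem~I follows from Theorem~II and the next proposition.

\begin{proposition}\label{p:pi}
For each $\delta>0$ there is $\gamma=\gamma(n,m,\delta)\in(0,1]$ with the
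following property. Let $f:Q_0\to\bX$ be $1$-Lipschitz, with
$\cH^{n,m}_\infty(f,Q_0)\ge\delta$. Then there are a cube $Q\subseteq Q_0$ with
$\side(Q)\ge\gamma$, a map $\pi:\bX\to\bR^n$ with $1$-Lipschitz components, and a
linear map $L:\bR^N\to\bR^m$ with orthonormal rows, such that
\[
u=(\pi\circ f,L)\qquad\text{satisfies}\qquad\avg{\det Du}_Q\ge\gamma .
\]
\end{proposition}

We deduce Theorem~I first, and prove the proposition in Sections~\ref{ss:metric}
and~\ref{ss:back}.

\subsection{Straightening the fibers}\label{ss:fibers}

\begin{proof}[Proof of Theorem I]
Here implied constants depend on $n$, $m$ and $\delta$. Take $Q$ and $u$ from
Proposition~\ref{p:pi}, and let $g$ be given by Theorem~II. This $g$ satisfies
(ii). The compact set
\[
G=g(\{p\in Q:g(p)=u(p)\})
\]
has $|G|\gtrsim1$. It lies in $\bR^n\times Y$, where $Y$ is the closed ball of
radius $\sqrt N$ about the origin of $\bR^m$. (If $m=0$, then $Y$ is a point of
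mass one.) The map $F=f\circ g^{-1}$ is $O(1)$-Lipschitz on $G$, and the
definition of $u$ gives
\begin{equation}\label{e:proj}
\pi(F(x,y))=x\qquad\text{for }(x,y)\in G .
\end{equation}

Let $\mu$ be the restriction of $\cH^n$ to $f(Q_0)$, so that $\mu$ has mass at
most $1$. For $y\in Y$ and $z\in f(Q_0)$ put
\[
X_y=\{F(x,y):(x,y)\in G\},\qquad\theta(z)=|\{y\in Y:z\in X_y\}| .
\]
The set of pairs $(z,y)$ with $z\in X_y$ is compact, so Fubini's theorem applies
to it. By \eqref{e:proj}, the Lipschitz map $\pi$ takes $X_y$ onto
$\{x:(x,y)\in G\}$. Hence
\[
\int\theta\,d\mu=\int_Y\mu(X_y)\,dy\gtrsim|G|\gtrsim1 ,
\]
and by the Cauchy--Schwarz inequality,
\[
\int_Y\int_Y\mu(X_y\cap X_{y'})\,dy\,dy'=\int\theta^2\,d\mu
\ge\Big(\int\theta\,d\mu\Big)^2\gtrsim1 .
\]
Fix $y_0\in Y$ with $\int_Y\mu(X_y\cap X_{y_0})\,dy\gtrsim1$, and define the
compact sets
\[
G'=\{(x,y)\in G:F(x,y)\in X_{y_0}\},\qquad E=g^{-1}(G') .
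\]
The Lipschitz map $F$ takes the slice of $G'$ at height $y$ onto
$X_y\cap X_{y_0}$. Therefore $|G'|\gtrsim1$, which gives (i).

If $(x,y)\in G'$, then $F(x,y)=F(\tilde x,y_0)$ for some $(\tilde x,y_0)\in G$,
and \eqref{e:proj} forces $\tilde x=x$. So for $(x,y),(x',y')\in G'$,
\[
\frac{|x-x'|}{\sqrt n}\le\dist\big(F(x,y),F(x',y')\big)
=\dist\big(F(x,y_0),F(x',y_0)\big)\lesssim|x-x'| ,
\]
where the first inequality is again \eqref{e:proj}. This is (iii).
\end{proof}

\begin{remark}
The hypothesis $\cH^n(f(Q_0))\le1$ was used only to make $F$ independent of $y$.
Without it, \eqref{e:proj} still holds on $G$. This already gives conclusions
(i)--(iv) as they are displayed in \cite[Theorem I]{AS12}, with $E=g^{-1}(G)$.
\end{remark}

\subsection{A technical lemma for the proof of
Proposition~\ref{p:pi}}\label{ss:metric}

Let $f:Q_0\to\bX$ be $1$-Lipschitz. Call a cube $Q\subseteq Q_0$
\emph{$\ve$-flat} if there is a seminorm $\|\cdot\|\le|\cdot|$ on $\bR^N$ such
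that
\begin{equation}\label{e:flat}
\big|\dist(f(p),f(q))-\|q-p\|\big|\le\ve\side(Q),\qquad p,q\in Q .
\end{equation}

\begin{lemma}\label{l:metric}
For each $\ve>0$ there is $K=K(N,\ve)$ such that, for some $k\le K$, the cubes of
$\Delta_k(Q_0)$ that are not $\ve$-flat have total volume at most $\ve$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of functions $\phi\circ f$, where $\phi:\bX\to\bR$ is
$1$-Lipschitz. For a cube $Q\subseteq Q_0$ define the seminorm
\[
\|\xi\|_Q=\sup_{w\in\mathcal W}\avg{\nabla w}_Q\cdot\xi\le|\xi| .
\]
Let $j=j(N,\ve/2)$ be given by Lemma~\ref{l:avg}, and let
$\sigma=2^{-jN}\ve/4$. Call $Q$ \emph{stable} if
\[
\|\xi\|_T\le\|\xi\|_Q+\sigma
\qquad\text{for all }T\in\Delta_j(Q)\text{ and }\xi\in[-1,1]^N .
\]

\emph{Stable cubes are $\ve$-flat.} Let $Q$ be stable, let $p,q\in Q$, and put
$\ell=\side(Q)$ and $\xi=(q-p)/\ell$. Lemma~\ref{l:avg} with
$w=\dist(f(p),f(\cdot))$ gives
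\[
\dist(f(p),f(q))\le\ell\,(\|\xi\|_Q+\sigma+\ve/2)\le\|q-p\|_Q+\ve\ell .
\]
For the lower bound, choose $w\in\mathcal W$ with
$\avg{\nabla w}_Q\cdot\xi\ge\|\xi\|_Q-\sigma$. The $2^{jN}$ numbers
$\avg{\nabla w}_T\cdot\xi$, for $T\in\Delta_j(Q)$, are at most
$\|\xi\|_Q+\sigma$, and their mean is at least $\|\xi\|_Q-\sigma$. So each of
them is at least $\|\xi\|_Q-2^{jN+1}\sigma=\|\xi\|_Q-\ve/2$. By
Lemma~\ref{l:avg} again,
\[
\dist(f(p),f(q))\ge w(q)-w(p)\ge\|q-p\|_Q-\ve\ell .
\]

\emph{At some level most cubes are stable.} Put
$e(Q)=\int_{[-1,1]^N}\|\xi\|_Q^2\,d\xi$, so that $0\le e(Q)\le2^NN$. By its
definition, $\|\xi\|_Q$ is at most the mean of $\|\xi\|_T$ over
$T\in\Delta_j(Q)$. Expanding the square, we get
\[
\sum_{T\in\Delta_j(Q)}|T|\int_{[-1,1]^N}\big(\|\xi\|_T-\|\xi\|_Q\big)^2d\xi
\le\sum_{T\in\Delta_j(Q)}|T|\,e(T)-|Q|\,e(Q).
\]
The function $\xi\mapsto\|\xi\|_T-\|\xi\|_Q$ is $2$-Lipschitz. So if $Q$ is not
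stable, the left side is at least $c|Q|$, where $c=c(N,\ve)>0$. Now sum over all
$Q\in\Delta_{ij}(Q_0)$ and all $0\le i<I$. The right side telescopes, and its sum
is at most $2^NN$. Hence, for some $i<I$, the unstable cubes of
$\Delta_{ij}(Q_0)$ have total volume at most $2^NN/(cI)$. Take
$I=\lceil2^NN/(c\ve)\rceil$ and $K=Ij$.
\end{proof}

\subsection{Back to the proof of Proposition~\ref{p:pi}}\label{ss:back}

Here implied constants depend only on $n$ and $m$, and $\ve\in(0,1)$ is small in
terms of $n$, $m$ and $\delta$.

\emph{The cube.} Let $k\le K$ be given by Lemma~\ref{l:metric}, and let
$\ell=2^{-k}$. By the definition of the content,
\[
\delta\le\sum_{Q\in\Delta_k(Q_0)}\frac{\cH^n_\infty(f(Q))}{\ell^n}\,|Q| .
\]
Each quotient is $O(1)$, so the cubes that are not $\ve$-flat contribute
$O(\ve)$. For small $\ve$ there is therefore an $\ve$-flat cube
$Q\in\Delta_k(Q_0)$ with $\cH^n_\infty(f(Q))\ge\delta\ell^n/2$. Let $\|\cdot\|$
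be its seminorm.

\emph{The directions.} The set
$\mathcal C=\{a:a\cdot\xi\le\|\xi\|\text{ for all }\xi\}$ is a compact symmetric
subset of the unit ball, and $\|\xi\|=\max_{a\in\mathcal C}a\cdot\xi$. For
$i=1,\dots,n$ in turn, choose $a_i\in\mathcal C$ as far as possible from
$\Span\{a_1,\dots,a_{i-1}\}$, and call this distance $d_i$. Then
$1\ge d_1\ge\dots\ge d_n$. Let $\Pi$ be the orthogonal projection onto
$\Span\{a_1,\dots,a_{n-1}\}$. Every point of $\mathcal C$ is within $d_n$ of this
subspace, so
\[
\|\xi\|\le|\Pi\xi|+d_n|\xi| .
\]
Put $s=d_n+\ve\le2$, and cover $\Pi(Q)$ by $O(s^{1-n})$ sets of diameter at most
$s\ell$. By \eqref{e:flat} and the last inequality, the part of $Q$ that projects
into one of these sets has an $f$-image of diameter $O(s\ell)$. Hence
\[
\delta\ell^n/2\le\cH^n_\infty(f(Q))\lesssim s\ell^n .
\]
For small $\ve$ this gives $d_n\ge c\delta$, where $c=c(n,m)>0$.

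Let the rows of $L$ be an orthonormal basis of $\Span\{a_1,\dots,a_n\}^\perp$,
and let $A$ be the matrix whose rows are $a_1,\dots,a_n$ followed by those of
$L$. After replacing $a_1$ by $-a_1$ if necessary, we have
\[
\det A=d_1\cdots d_n\ge(c\delta)^n .
\]

\emph{The map $\pi$.} Define $1$-Lipschitz functions on $\bX$ by
\[
\pi_i(z)=\min_{p\in Q}\big(a_i\cdot p+\dist(f(p),z)\big),\qquad i=1,\dots,n .
\]
For $p,q\in Q$ we have
$a_i\cdot(q-p)\le\|q-p\|\le\dist(f(p),f(q))+\ve\ell$. Consequently
\[
a_i\cdot q-\ve\ell\le\pi_i(f(q))\le a_i\cdot q ,
\]
where the upper bound comes from taking $p=q$. So the map $u=(\pi\circ f,L)$
satisfies $\diam(u-A)(Q)\le\sqrt n\,\ve\ell$. For small $\ve$,
Lemma~\ref{l:jac} gives
\[
\avg{\det Du}_Q\ge(c\delta)^n-O(\ve)\ge\tfrac12(c\delta)^n .
\]
This proves Proposition~\ref{p:pi} with
$\gamma=\min\{2^{-K},\frac12(c\delta)^n\}$, and completes the proof of Theorem~I.
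\qed

\section{Appendix: localizing linear maps}

\begin{proof}[Proof of Lemma~\ref{l:linear}]
By translation and scaling we may take $P=[-1,1]^N$. Say that a matrix $B$ is
\emph{$\Lambda$-good} if it agrees on $P$ with a $\Lambda$-bi-Lipschitz
homeomorphism supported in $\Lambda P$.

Fix a Lipschitz function $\chi$ equal to $1$ on $P$ and to $0$ outside $2P$.
There is an open neighborhood $U=U^{-1}$ of the identity in $GL^+$ such that
$x\mapsto\chi(x)(Bx-x)$ is $\frac12$-Lipschitz for every $B\in U$. Adding the
identity to this map shows that every $B\in U$ is $2$-good.

Suppose that $\psi$ and $\psi'$ show that $B$ is $\Lambda$-good and that $B'$ is
$\Lambda'$-good. Since $\psi'(P)\subseteq\Lambda'P$, the map
$x\mapsto\Lambda'\psi(\psi'(x)/\Lambda')$ shows that $BB'$ is
$\Lambda\Lambda'$-good. Hence every matrix in the product set $U^k$ is
$2^k$-good.

The sets $U^k$ are open and increase with $k$. Their union is an open subgroup of
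the connected group $GL^+$, so it is all of $GL^+$. The compact set $\mathcal B$
therefore lies in a single $U^k$, and we take $\Lambda=2^k$.
\end{proof}

\end{document}
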